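\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\D}{\mathcal D}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Unitarizability, closed subgroups and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer Dixmier's question affirmatively for every second countable locally compact group whose group of components is elementary in the sense of Wesolek: such a group is unitarizable iff it is amenable. The main step is that unitarizability passes to closed normal subgroups. In a totally disconnected group, it passes to every intersection of open subgroups. For arbitrary locally compact groups we do not settle the question, but we reduce it to non-elementary, topologically characteristically simple, totally disconnected groups.
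\end{abstract}

\section*{Introduction}

A locally compact group is called unitarizable if each of its strongly continuous, uniformly bounded Hilbert space representations is similar to a unitary one. Amenable groups have this property (Day \cite{Da}, Dixmier \cite{Di}), and Dixmier asked whether they are the only ones. For discrete groups, a positive answer was recently obtained in \cite{O}; see \cite{A} for another account.

The locally compact case is not a formal consequence of this. A non-amenable group need not have a non-amenable discrete quotient. Moreover, it is not known whether unitarizability passes to closed subgroups, nor even whether a unitarizable group can contain a discrete non-abelian free subgroup. These two questions are raised by Gheysens and Monod \cite[Questions 36 and 37]{GM} and, for totally disconnected groups, by Caprace and Monod \cite[Problems 8.4 and 8.5]{CM2}.

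We settle all three questions for a large class of groups. Let $G^\circ$ denote the identity component of $G$. Wesolek's elementary groups \cite{W} are, roughly speaking, those built from profinite and discrete groups by transfinitely many extensions and increasing unions. The definition is recalled in the next section.

\begin{thm}\label{main}
Let $G$ be a second countable locally compact group such that $G/G^\circ$ is elementary. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ is amenable.
\item[(ii)] Every closed subgroup of $G$ is unitarizable.
\item[(iii)] $G$ is unitarizable.
\end{itemize}
In particular, if $G$ contains a discrete non-abelian free subgroup, it is not unitarizable.
\end{thm}

The hypothesis can often be checked on a neighbourhood of the identity.

\begin{cor}
Let $G$ be a second countable unitarizable locally compact group. If $G/G^\circ$ has an open solvable subgroup, or is residually discrete, then $G$ is amenable.
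\end{cor}

\begin{proof}
In both cases $G/G^\circ$ is elementary, by \cite{W}.
\end{proof}

The analytic input for Theorem \ref{main} consists of the discrete theorem and Cowling's representations of rank one Lie groups. Our contribution is the following permanence result, which combines the two and carries them through extensions. It is also a partial answer to the closed subgroup question for groups that are not elementary.

\begin{thm}\label{sub}
Let $G$ be a second countable unitarizable locally compact group, and let $H$ be a closed subgroup. Then $H$ is unitarizable in each of the following cases.
\begin{itemize}
\item[(i)] $H$ is normal in $G$.
\item[(ii)] $G$ is totally disconnected and $H$ is an intersection of open subgroups.
\end{itemize}
\end{thm}

For open $H$ this is classical, because a representation of $H$ is then contained in the restriction of the representation it induces (see \cite{P,GM}). We replace this containment by an approximate one, localized at the base point of $G/H$. Localization of this kind is familiar from restriction theorems for Fourier and Fourier--Stieltjes algebras, in particular those of Herz \cite{He} and Cowling and Rodway \cite{CR}.

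Finally, we describe what remains of Dixmier's question.

\begin{thm}\label{red}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Every unitarizable locally compact group is amenable.
\item[(ii)] Every unitarizable locally compact group that is second countable, totally disconnected, non-elementary and topologically characteristically simple is amenable.
\end{itemize}
\end{thm}

\begin{rem}
We do not know whether these statements are true. Thus Dixmier's question and the two subgroup questions are not settled here in full generality.
\end{rem}

We first prove Theorem \ref{sub}. We then treat connected groups, and deduce Theorems \ref{main} and \ref{red} in the last section.

\section*{Notation and Background}

All groups are locally compact and Hausdorff. Representations act on complex Hilbert spaces and are strongly continuous. We write $|\pi|=\sup_g\|\pi(g)\|$, and we say that $\pi$ is u.b.\ if $|\pi|<\infty$. We denote by $\Sim(\pi)$ the infimum of the constants $C$ for which there is a $\pi$-invariant inner product $[\cdot,\cdot]$ such that
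\begin{equation}\label{sim}
\|\xi\|^2\le[\xi,\xi]\le C^2\|\xi\|^2\qquad\text{for all }\xi .
\end{equation}
Thus $\pi$ is unitarizable iff $\Sim(\pi)<\infty$. Passing to a subrepresentation does not increase $\Sim$. Quotients of unitarizable groups are clearly unitarizable.

We use freely that amenability passes to closed subgroups, quotients, extensions and directed unions of open subgroups. We also use that every group has a largest amenable closed normal subgroup, its amenable radical (see \cite{Pa}).

Following \cite{W}, the class of \emph{elementary} groups is the smallest class of second countable totally disconnected groups with these properties:
\begin{itemize}
\item it contains the profinite ones and the discrete ones;
\item it contains $G$ whenever it contains a closed normal subgroup $N$ with $G/N$ profinite or discrete;
\item it contains $G$ whenever $G$ is the union of an increasing sequence of open subgroups in the class.
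\end{itemize}
A group is a \emph{quasi-product} of closed normal subgroups $N_1,\dots,N_k$ if the product map from $N_1\times\dots\times N_k$ is injective with dense image. It is \emph{topologically characteristically simple} if no non-trivial proper closed subgroup is invariant under all its topological automorphisms.

We will quote the following three theorems.

\medskip\noindent
{\bf (A)} (\cite{O}, see also \cite{A}.) Every countable non-amenable discrete group has a non-unitarizable u.b.\ representation.

\medskip\noindent
{\bf (B)} (Cowling \cite{C}, see also \cite{ACD}.) Let $S$ be a connected simple Lie group of real rank one with finite centre, and let $\alpha$ be its simple restricted root. There is $\varepsilon>0$ such that, for $|{\rm Re}\,z|<\varepsilon$, the spherical function $\varphi^S_{z\alpha}$ is a coefficient of a u.b.\ representation of $S$. Spherical functions are parametrized as in \eqref{HC} below.

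\medskip\noindent
{\bf (C)} (Wesolek \cite{W}.) A compactly generated, second countable, totally disconnected group $G$ has a finite series of closed characteristic subgroups
\[
\{1\}=H_0\le H_1\le\dots\le H_n\le G
\]
with the following properties. The quotient $G/H_n$ is elementary. Each $H_{k+1}/H_k$ has an elementary closed normal subgroup, modulo which it is a quasi-product of finitely many non-elementary topologically characteristically simple groups.

\section*{Passing to closed subgroups}

Let $G$ be second countable and let $H$ be a closed subgroup. Put $X=G/H$ and $o=H\in X$. Fix a quasi-invariant Radon measure $\mu\ne0$ on $X$, and let $r(g,\cdot)=d(g_*\mu)/d\mu$. The quasi-regular representation on $L_2(X,\mu)$ is the unitary representation
\[
(\lambda_X(g)f)(x)=r(g,x)^{1/2}f(g^{-1}x).
\]

\begin{defn}
We call $H$ \emph{localizable} in $G$ if there are unit vectors $f_n\in L_2(X,\mu)$ such that
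\begin{itemize}
\item[(a)] every neighbourhood of $o$ contains the support of $f_n$ for all large $n$;
\item[(b)] $\|\lambda_X(h)f_n-f_n\|\to0$ for every $h\in H$.
\end{itemize}
\end{defn}

\begin{pro}\label{ind}
Let $H$ be localizable in $G$. For every u.b.\ representation $\sigma$ of $H$ there is a representation $\pi$ of $G$ such that
\[
|\pi|\le|\sigma|\qquad\text{and}\qquad\Sim(\sigma)\le\Sim(\pi).
\]
\end{pro}

\begin{proof}
We first choose a Borel section $s\colon X\to G$ that is continuous at $o$, with $s(o)=1$. Let $(V_n)_{n\ge1}$ be a decreasing basis of compact neighbourhoods of $1$. The sets $V_no$ form a basis of neighbourhoods of $o$. Each map $V_n\to V_no$ is a continuous surjection between compact metrizable spaces, so it has a Borel section $s_n$. Take $s=s_n$ on $V_no\setminus V_{n+1}o$, take any Borel section outside $V_1o$, and put $s(o)=1$.

Now set
\[
\beta(g,x)=s(x)^{-1}g\,s(g^{-1}x)\in H .
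\]
Then $\beta(g_1g_2,x)=\beta(g_1,x)\beta(g_2,g_1^{-1}x)$. Since $H$ fixes $o$, our choice of $s$ gives
\begin{equation}\label{beta}
\lim_{x\to o}\beta(h,x)=h\qquad(h\in H).
\end{equation}
Let $E$ be the Hilbert space of $\sigma$. On $L_2(X,\mu;E)$ we define the induced representation
\[
(\pi(g)F)(x)=r(g,x)^{1/2}\,\sigma(\beta(g,x))\,F(g^{-1}x).
\]
This is a homomorphism, and $\|\pi(g)\|\le|\sigma|$.

Let us check its continuity. Since $H$ is separable, any given $F$ takes almost all its values in a separable $\sigma$-invariant subspace. So we may assume for this purpose that $E$ is separable. The homomorphism $\pi$ is weakly measurable, and the vectors $\pi(\phi)F$, for $\phi\in L_1(G)$, have continuous orbits. Suppose $F'$ is orthogonal to all of them. Then, for almost every $g$, we have $\langle\pi(g)F,F'\rangle=0$ for all $F$ in a fixed countable dense set. As $\pi(g)$ is invertible, $F'=0$. The vectors with continuous orbits are therefore dense, and uniform boundedness gives strong continuity.

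Consider the isometries $J_n\colon E\to L_2(X,\mu;E)$ given by $J_n\xi=f_n\otimes\xi$. For $h\in H$ we have
\[
(\pi(h)J_n\xi)(x)=(\lambda_X(h)f_n)(x)\,\sigma(\beta(h,x))\xi .
\]
Hence
\begin{align*}
\|\pi(h)J_n\xi-J_n\sigma(h)\xi\|\le{}&
\sup_{x\in h\,{\rm supp}f_n}\|\sigma(\beta(h,x))\xi-\sigma(h)\xi\|\\
&+\|\lambda_X(h)f_n-f_n\|\,\|\sigma(h)\xi\|.
\end{align*}
The first term tends to $0$ by (a), \eqref{beta} and the continuity of $\sigma$. The second tends to $0$ by (b). Thus
\begin{equation}\label{asym}
\|\pi(h)J_n\xi-J_n\sigma(h)\xi\|\to0\qquad(h\in H,\ \xi\in E).
\end{equation}

Suppose that $[\cdot,\cdot]$ is a $\pi$-invariant inner product satisfying \eqref{sim}. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and put
\[
[\xi,\eta]'=\lim_{\mathcal U}\,[J_n\xi,J_n\eta]\qquad(\xi,\eta\in E).
\]
Since the $J_n$ are isometries, this inner product satisfies \eqref{sim} with the same $C$. By \eqref{asym},
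\[
[\sigma(h)\xi,\sigma(h)\eta]'
=\lim_{\mathcal U}\,[\pi(h)J_n\xi,\pi(h)J_n\eta]=[\xi,\eta]' .
\]
So $\Sim(\sigma)\le C$.
\end{proof}

\begin{rem}\label{open}
If $H$ is open, we may take $\mu$ to be counting measure and $f_n=\delta_o$. No countability assumption on $G$ is needed then. This recovers the classical fact that open subgroups of unitarizable groups are unitarizable.
\end{rem}

The next lemma provides the localizable subgroups needed for Theorem \ref{sub}(ii). Its group-theoretic part is a compactness argument of the kind used by Caprace and Monod \cite{CM1}. Much more general statements about small invariant neighbourhoods in coset spaces are due to Reid \cite{R}.

\begin{lem}\label{io}
Let $G$ be second countable and totally disconnected, and let $H$ be an intersection of open subgroups of $G$. Then every compactly generated open subgroup $L$ of $H$ is localizable in $G$.
\end{lem}

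\begin{proof}
By second countability, $H$ is the intersection of a decreasing sequence $(O_n)$ of open subgroups. By van Dantzig's theorem there is a compact open subgroup $K$ of $G$ with $K\cap H\subset L$. Put $U=K\cap H$ and $K_n=K\cap O_n$. The $K_n$ are compact open subgroups decreasing to $U$.

Choose a finite symmetric set $B\ni1$ such that $B\cup U$ generates $L$. The set $UBU$ is symmetric and is a finite union of left cosets of $U$. So there is a finite symmetric set $A$ with $B\subset A\subset UBU$ and $AU=UBU$. In particular $UA\subset AK$.

The compact sets $K_nA$ decrease to $UA$, and $AK$ is open. After discarding finitely many indices, we therefore have $K_nA\subset AK$ for all $n$. Suppose $ka=a'k'$ with $k\in K_n$, $a,a'\in A$ and $k'\in K$. Then $k'\in O_n$, because $A\subset O_n$. Hence
\[
K_nA\subset AK_n .
\]
By iteration, $K_n\langle A\rangle\subset\langle A\rangle K_n$. It follows that $P_n=\langle A\rangle K_n$ is an open subgroup. It contains $A$ and $U$, so
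\[
P_n=LK_n=K_nL .
\]

Now work in $X=G/L$, with base point $o$. The sets $X_n=P_no=K_no$ are compact open neighbourhoods of $o$. By compactness they decrease to $Uo=\{o\}$, so they form a basis at $o$.

Let $\nu_n$ be the image on $X_n$ of the Haar probability of $K_n$. We claim that $\nu_n$ is $P_n$-invariant. For $m\ge n$, the sets $gX_m$ with $g\in P_n$ form a finite partition of $X_n$. The group $K_n$ permutes its pieces transitively, so they all have the same $\nu_n$-measure. The group $P_n$ also permutes them. As $m$ increases, these partitions refine one another and generate the topology of $X_n$. This proves the claim.

A Borel subset of $X$ is $\mu$-null iff its preimage in $G$ is Haar-null, so $\nu_n\ll\mu$. The unit vectors $f_n=(d\nu_n/d\mu)^{1/2}$ are supported in $X_n$. By the claim they are fixed by $\lambda_X(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
(i) A normal subgroup $H$ acts trivially on $G/H$, so $\lambda_X(h)$ is the identity for $h\in H$. Any sequence of unit vectors with supports shrinking to $o$ shows that $H$ is localizable. Proposition \ref{ind} then applies.

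(ii) Write $H$ as the union of an increasing sequence $(L_j)$ of compactly generated open subgroups. Let $\sigma$ be a u.b.\ representation of $H$. By Lemma \ref{io} and Proposition \ref{ind}, there are representations $\pi_j$ of $G$ such that
\[
|\pi_j|\le|\sigma|\qquad\text{and}\qquad\Sim(\sigma_{|L_j})\le\Sim(\pi_j).
\]
Their direct sum $\pi$ is u.b., and hence unitarizable. Fix $C>\Sim(\pi)$. For each $j$ there is then a $\sigma(L_j)$-invariant inner product satisfying \eqref{sim} with this $C$. The pointwise limit of these inner products along a free ultrafilter satisfies \eqref{sim} and is $\sigma(H)$-invariant.
\end{proof}

\section*{Connected groups}

The next statement is surely known to specialists. The case of $SL_2(\mathbb R)$ goes back to Ehrenpreis and Mautner \cite{EM}. For completeness, we derive the general case from (B) by parabolic induction. We refer to \cite{Hel} for spherical functions and to \cite{K} for parabolic subgroups.

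\begin{pro}\label{conn}
A connected unitarizable group is amenable.
\end{pro}

\begin{proof}
By the Gleason--Yamabe theorem, a connected group is a Lie group modulo a compact normal subgroup. If it is not amenable, it therefore has a non-compact simple adjoint Lie group as a quotient. So it suffices to show that such a simple group $G$ is not unitarizable.

Let $G=KAN$ be an Iwasawa decomposition. Define $\ell(x)\in\mathfrak a$ by $x\in K\exp(\ell(x))N$, and let $\rho$ be half the sum of the positive restricted roots, with multiplicities. For $\lambda\in\mathfrak a^*_{\mathbb C}$, the spherical function with parameter $\lambda$ is
\begin{equation}\label{HC}
\varphi_\lambda(g)=\int_K e^{-(\lambda+\rho)(\ell(g^{-1}k))}\,dk .
\end{equation}
Recall that $\varphi_\lambda(g^{-1})=\varphi_{-\lambda}(g)$, and that $\varphi_\lambda=\varphi_{\lambda'}$ iff $\lambda$ and $\lambda'$ are conjugate under the Weyl group.

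Fix a simple restricted root $\alpha$. Let $Q$ be the identity component of the standard parabolic subgroup attached to $\{\alpha\}$, and put $K_Q=K\cap Q$. Then $Q=K_QAN$ and $G=KQ$. The Levi subalgebra has exactly one non-compact simple ideal, and this ideal has real rank one. Let $p\colon Q\to S$ be the quotient map onto its adjoint group. It maps $K_QAN$ onto an Iwasawa decomposition of $S$, and its kernel on $A$ is $\exp(\ker\alpha)$.

We have $\rho=\rho_S+\rho_Q$. Here $\rho_S$ is the corresponding half sum for $S$, and $\rho_Q$ is the half sum of the roots in the nilpotent radical $\mathfrak n_Q$. The character $\delta(q)=|\det{\rm Ad}(q)_{|\mathfrak n_Q}|$ of $Q$ equals $e^{2\rho_Q(\ell(q))}$.

Take $\varepsilon$ from (B), and put $z=\varepsilon(1+i)/2$ and $\lambda=z\alpha$. By (B), there is a u.b.\ representation $\sigma$ of $Q$, factoring through $S$, such that
\[
\varphi^S_\lambda(p(q))=\langle\sigma(q)\xi,\eta\rangle .
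\]
Averaging over $K_Q$, we may assume that $\sigma_{|K_Q}$ is unitary and fixes $\xi$ and $\eta$.

Let $\pi$ be the representation of $G$ by left translation on the measurable functions $F$ satisfying
\[
F(xq)=\delta(q)^{-1/2}\sigma(q)^{-1}F(x),\qquad
\|F\|^2=\int_K\|F(k)\|^2dk<\infty .
\]
The change of variables on $G/Q=K/K_Q$ used for unitary induction gives $|\pi|\le|\sigma|$. Let $F_\xi$ and $F_\eta$ be the elements of this space that are constantly equal to $\xi$ and $\eta$ on $K$. For $x=kq$, formula \eqref{HC} for $S$ yields
\[
\langle F_\xi(x),\eta\rangle
=\delta(q)^{-1/2}\varphi^S_\lambda(p(q)^{-1})
=\int_{K_Q}e^{-(\lambda+\rho)(\ell(xk'))}\,dk' .
\]
Taking $x=g^{-1}k$ and integrating over $k\in K$, we obtain
\[
\langle\pi(g)F_\xi,F_\eta\rangle=\varphi_\lambda(g).
\]

Suppose that $\pi$ is unitarizable. Then $f\mapsto\int f\varphi_\lambda$ is a character of the commutative $*$-algebra $C_c(K\backslash G/K)$ that is continuous for the norm of $C^*(G)$. It extends to a character of a commutative $C^*$-algebra, so it respects the involution. This means that $\varphi_\lambda(g^{-1})=\overline{\varphi_\lambda(g)}$, that is, $\varphi_{-\lambda}=\varphi_{\bar\lambda}$.

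Hence $\bar z\alpha=-z\,w\alpha$ for some $w$ in the Weyl group. Both $\alpha$ and $w\alpha$ are non-zero real functionals, so $\bar z/z$ is real. But $\bar z/z=-i$, a contradiction.
\end{proof}

\section*{Proof of the main result}

Let $\D$ be the class of second countable groups for which Dixmier's question has a positive answer, that is, those which are either amenable or non-unitarizable. It contains the compact ones. It contains the discrete ones by (A), and the connected ones by Proposition \ref{conn}.

\begin{lem}\label{clos}
A second countable group $G$ belongs to $\D$ in each of the following cases.
\begin{itemize}
\item[(i)] $G$ has a closed normal subgroup $N$ such that $N$ and $G/N$ belong to $\D$.
\item[(ii)] $G$ is an increasing union of open subgroups belonging to $\D$.
\item[(iii)] $G$ is topologically generated by closed normal subgroups belonging to $\D$.
\end{itemize}
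\end{lem}

\begin{proof}
Assume that $G$ is unitarizable. We must show that it is amenable.

In case (i), the quotient $G/N$ is unitarizable, and so is $N$ by Theorem \ref{sub}(i). Both are therefore amenable, and hence so is $G$.

In case (ii), the given subgroups are unitarizable by Remark \ref{open}. So they are amenable, and so is their union.

In case (iii), the given subgroups are unitarizable by Theorem \ref{sub}(i), and hence amenable. They all lie in the amenable radical, which is closed and therefore equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) follows from the Day--Dixmier theorem, since closed subgroups of amenable groups are amenable. The implication (ii)$\Rightarrow$(iii) is trivial.

By Lemma \ref{clos}(i) and (ii), the totally disconnected members of $\D$ form a class with the three properties that define elementary groups. So every elementary group lies in $\D$. In particular $G/G^\circ\in\D$. Since also $G^\circ\in\D$, Lemma \ref{clos}(i) gives $G\in\D$. This is (iii)$\Rightarrow$(i).
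\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Only (ii)$\Rightarrow$(i) needs an argument. Let $G$ be unitarizable. It suffices to show that its compactly generated open subgroups are amenable. By Remark \ref{open}, we may therefore assume that $G$ is compactly generated. By the Kakutani--Kodaira theorem, $G$ is then second countable modulo a compact normal subgroup, so we may also assume that $G$ is second countable.

Apply (C) to $G/G^\circ$. By hypothesis, the topologically characteristically simple groups that appear belong to $\D$. So do their quasi-products, by Lemma \ref{clos}(iii). The remaining factors are elementary, and hence in $\D$. Repeated use of Lemma \ref{clos}(i) shows that $G/G^\circ\in\D$, and then that $G\in\D$. Thus $G$ is amenable.
\end{proof}

\begin{rem}
If $G$ is elementary and non-amenable, then for every $c>1$ it has a non-unitarizable representation $\pi$ with $|\pi|\le c$. Indeed, the representations constructed in \cite{O,A} have the form
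\[
g\mapsto\begin{pmatrix}u(g)&D(g)u(g)\\0&u(g)\end{pmatrix},
\]
where $u$ is unitary and $D$ is a bounded non-inner cocycle. Replacing $D$ by a small non-zero multiple gives the assertion for discrete groups. Neither composition with a quotient map nor Proposition \ref{ind} increases the uniform bound. So Lemma \ref{clos}(i) and (ii) remain valid when only representations with $|\pi|\le c$ are allowed in the definition of $\D$, and the assertion follows.
\end{rem}

\end{document}
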